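\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Direct Construction of the Modified Wave Operators\\ for the Wave-Schr\"odinger System with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginibre and Velo on the existence of modified wave operators, for data of arbitrary size, for the Wave-Schr\"odinger system in space dimension 3. The solution is obtained by one contraction around its asymptotic form, with no auxiliary system. The linearized interaction is not small for large data, but its square is small, because mass is locally conserved. All the asymptotic estimates of the original theorem are recovered, several of them with better exponents.
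\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q40.\\
Key words: Modified wave operators, large data, Wave-Schr\"odinger system.

\section{Introduction}

We consider the long range scattering problem for the Wave-Schr\"odinger (WS) system
\begin{align}
i\partial_t u&=-\tfrac12\Delta u-Au,\label{S}\\
(\partial_t^2-\Delta)A&=|u|^2\label{W}
\end{align}
in $\mathbb{R}^{3+1}$, with complex $u$ and real $A$. Given an asymptotic state $(u_+,A_+,\dot A_+)$, one seeks a solution, defined for large $t$, whose behaviour at infinity is prescribed by that state. Since $A$ decays only as $t^{-1}$, that behaviour involves a logarithmically growing phase. The map from the state to the solution is the modified wave operator.

Two methods have been used. The direct one, due to Ozawa \cite{Oz}, subtracts an approximate solution and finds the difference by contraction. It was applied to the WS system by Shimomura \cite{Sh} and by Ginibre and Velo \cite{GVs}, and it requires $u_+$ to be small. Data of arbitrary size were first treated by Ginibre and Velo in \cite{GV1}, quoted below as I. There $u$ is split into an amplitude and a phase, which solve a quasilinear auxiliary system, and that system is handled by energy estimates at two levels of regularity. The sequels \cite{GV2,GV3} keep this scheme and remove a condition imposed in I on the Fourier transform of $u_+$ near the unit sphere. A variant in which the phase is fixed beforehand was devised by Nakanishi \cite{Na} for the Hartree equation (see also \cite{GVH}). It was adapted to the WS system in \cite{GVr}, for $A_+=\dot A_+=0$.

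Here we prove the main result of I, its Proposition 8.1, by the direct method. The difference $q$ between the solution and its asymptotic form solves an equation
\[
q=q_0+Kq+N(q)
\]
on a time interval $[T,\infty)$. The nonlinear part $N$ is small for large $T$. The linear part $K$ is not, which is why the direct method has needed small data. We show that $\|K^2\|\le CT^{-1/4}$ whatever the size of the data. Hence $1-K$ is invertible, and a contraction in a single norm gives the solution. No transport term or Hamilton-Jacobi equation enters the construction, and no commutator estimate of Kato-Ponce type is needed for it. The amplitude and the phase of I are recovered afterwards from the known solution.

Several ingredients come from earlier work. The change of variables, the basic bound on the wave potential, the asymptotic form and the expansion used to estimate its product with the free wave are those of I. We prove what we need about them and use no result of I. The idea of controlling the density by the local conservation law is Nakanishi's \cite{Na}, and it also underlies \cite{GVr,GVH}. For the Schr\"odinger equation with a power nonlinearity, large data have been reached by linearizing around the asymptotic form, by Kawamoto and Mizutani \cite{KM} and by Shen and Wu \cite{SW}. Both use modified energies, and \cite{SW} also uses a nilpotent structure at low frequencies, which it traces to Banica and Vega. Our contribution is to combine the conservation law with the smoothing of the wave potential into a bound on $K^2$, in norms which also accommodate a nonzero free wave.

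Section 2 explains the method and Section 3 gathers elementary estimates. Sections 4 and 5 solve the linear and the nonlinear problem at infinity around any sufficiently accurate approximate solution. Section 6 checks that the asymptotic form of I is one, and Section 7 recovers the phase. The final result is Proposition~\ref{main}. One assertion printed in I, namely that $A(t)\in L^2$, fails whenever $u_+\ne0$. It is corrected in Remark~\ref{notL2}.

We write $\omega=(-\Delta)^{1/2}$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$, and $F$ for the Fourier transform. The norms of $L^r(\mathbb{R}^3)$ and $H^m(\mathbb{R}^3)$ are $\|\cdot\|_r$ and $|\cdot|_m$, and $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. Throughout, $1<k<2$, $t\ge1$ and $\Lambda=1+\ln t$. Constants $C$ may depend on the exponents and on the bounds assumed on the data, but not on $t$ or $T$. Formula (p.q) of I is quoted as (I.p.q).

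\section{Heuristics}

Let
\[
U(t)=e^{it\Delta/2},\qquad M=e^{ix^2/2t},\qquad (D_0(t)f)(x)=f(x/t),\qquad D=(it)^{-3/2}D_0(t).
\]
As in I, the wave equation \eqref{W} is taken in the integrated form
\begin{equation}\label{A}
A=A_0+A_1(|u|^2),
\end{equation}
where
\[
A_0=\cos(\omega t)A_++\omega^{-1}\sin(\omega t)\dot A_+,\qquad
A_1(|u|^2)=\int_t^\infty dt'\,\omega^{-1}\sin((t'-t)\omega)|u(t')|^2 .
\]
Set $u=MDv$ and $A_0=t^{-1}D_0B_0$. The substitution $t'=\nu t$ gives $A_1(|u|^2)=t^{-1}D_0B_1(|v|^2)$, with
\begin{equation}\label{B1}
B_1(\rho)(t)=\int_1^\infty d\nu\,\nu^{-3}\omega^{-1}\sin((\nu-1)\omega)D_0(\nu)\rho(\nu t).
\end{equation}
We abbreviate $B_1(\re\bar fg)$ to $B_1(f,g)$. The system \eqref{S} \eqref{A} is then equivalent to
\begin{equation}\label{v}
i\partial_tv+(2t^2)^{-1}\Delta v+t^{-1}\bigl(B_0+B_1(|v|^2)\bigr)v=0 .
\end{equation}

The rest of this section is only motivation. Let $v_a$ be an approximate solution of \eqref{v} and let $v=v_a+q$. Real potentials acting on $q$ do not affect its $L^2$ norm. The troublesome term is $2t^{-1}B_1(v_a,q)v_a$, which is linear in $q$ with a nonintegrable coefficient. Integrated from infinity, it gives the operator $K$.

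Suppose that the Laplacian is dropped from \eqref{v}. Since $B_1(v_a,q)$ is real, $Kq$ is then at each point a purely imaginary multiple of $v_a$. Thus $\re\bar v_aKq=0$, and $K^2=0$. The Laplacian carries a factor $t^{-2}$, so it spoils this cancellation only at high frequencies. At those frequencies $B_1$ is small, because it gains one derivative.

The free wave $B_0$ concentrates near the unit sphere, and each of its derivatives costs a factor $t$. We therefore measure derivatives in units of $t$. This makes $B_0$ a bounded multiplier and allows one norm to serve for the whole argument.

\section{Norms and preliminary estimates}

For $m\ge0$ we define
\[
\|f\|_{m,t}=\|\langle\omega/t\rangle^mf\|_2=|Df|_m .
\]
Then $\|f\|_{m,t}\le|f|_m$ and, uniformly in $t$,
\begin{equation}\label{equiv}
\|f\|_{m,t}\simeq\|f\|_2+t^{-m}\|\omega^mf\|_2,\qquad
\|f\|_{m+1,t}\simeq\|f\|_2+t^{-1}\|\nabla f\|_{m,t}.
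\end{equation}
We use the standard product estimates in $\mathbb{R}^3$ (\cite[Ch.~2]{BCD}, \cite[Ch.~4]{RS}). Let $0\le c\le\min(a,b)$, and let either $c<a+b-3/2$ or $c=a+b-3/2<\min(a,b)$. Then
\begin{equation}\label{prod}
|fg|_c\le C|f|_a|g|_b,\qquad\text{and by dilation}\qquad
\|fg\|_{c,t}\le Ct^{3/2}\|f\|_{a,t}\|g\|_{b,t}.
\end{equation}
Since $k>1$, the triples $(a,b,c)=(k,k,k-1/2)$ and $(k+1/2,k,k)$ are allowed. For $m\ge0$ one also has
\begin{equation}\label{tame}
|fg|_m\le C\bigl(\|f\|_\infty|g|_m+|f|_m\|g\|_\infty\bigr).
\end{equation}

The next two lemmas describe multipliers which are bounded uniformly in $t$. Both statements are invariant under $D_0(t)$, so we prove them for $t=1$.

\begin{lemma}\label{mult}
Let $f\in L^\infty$ with $\nabla f\in H^1$, and set $[f]_t=\|f\|_\infty+t^{-1/2}\|\nabla^2f\|_2$. Then
\[
\|fg\|_{m,t}\le C[f]_t\|g\|_{m,t}\qquad(0\le m\le2).
\]
If $f\in\dot H^1$, then $[f]_t\le Ct^{1/2}\|\nabla f\|_{1,t}$. In particular $[f]_t\le[f]_1\le C|\nabla f|_1$.
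\end{lemma}

\begin{proof}
The case $m=0$ is obvious. The case $m=2$ follows from
\[
\|\nabla^2(fg)\|_2\le C\bigl(\|f\|_\infty\|\nabla^2g\|_2+\|\nabla f\|_6\|\nabla g\|_3+\|\nabla^2f\|_2\|g\|_\infty\bigr)
\]
and Sobolev inequalities, and the other cases by interpolation. The last statement is the embedding $\dot H^1\cap\dot H^2\subset L^\infty$.
\end{proof}

\begin{lemma}\label{comm}
Assume that
\begin{equation}\label{Vbound}
\|V\|_\infty+t^{-k}\|\omega^kV\|_\infty\le C.
\end{equation}
Then $\|\nabla V\|_\infty\le Ct$ and
\[
\|[\omega^k,V]g\|_2\le Ct^k\|g\|_{1,t},\qquad \|Vg\|_{m,t}\le C\|g\|_{m,t}\quad(0\le m\le k).
\]
\end{lemma}

\begin{proof}
A dyadic decomposition gives $\|\nabla V\|_\infty\le C\|V\|_\infty+C\sum_{j\ge0}2^{j(1-k)}\|\omega^kV\|_\infty\le C$. Let $\delta_yg=g(\cdot+y)-g$. For $0<k<2$ one has the classical formula $\omega^kg=-c_k\,\mathrm{p.v.}\int dy\,|y|^{-3-k}\delta_yg$ (see \cite{DPV}). Hence
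\[
[\omega^k,V]g=g\,\omega^kV-c_k\int dy\,|y|^{-3-k}\,\delta_yV\,\delta_yg ,
\]
first for smooth functions and then by regularization. The integral converges in $L^2$, because
$\|\delta_yV\,\delta_yg\|_2\le C\min(1,|y|^2)|g|_1$. This proves the commutator estimate, and with it the last estimate for $m=k$. Interpolation with $m=0$ completes the proof.
\end{proof}

Finally, $\|\omega^mD_0(\nu)\rho\|_2=\nu^{3/2-m}\|\omega^m\rho\|_2$ and \eqref{B1} imply
\begin{equation}\label{Bint}
\|\omega^{m+1}B_1(\rho)(t)\|_2\le\int_1^\infty d\nu\,\nu^{-m-3/2}\|\omega^m\rho(\nu t)\|_2\qquad(m\ge-1).
\end{equation}
Consequently, for bounds holding on a half line $t\ge T$ and for $m,j\ge0$,
\begin{alignat}{3}
\|\omega^{-1}\rho\|_2&\le t^{-\gamma}&\quad\Longrightarrow\quad&&\|B_1(\rho)\|_2&\le Ct^{-\gamma}\qquad\ (\gamma>1/2),\label{Ba}\\
\|\rho\|_{m,t}&\le t^{-\gamma}&\quad\Longrightarrow\quad&&\|\nabla B_1(\rho)\|_{m,t}&\le Ct^{-\gamma}\qquad\ (\gamma\ge0),\label{Bb}\\
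|\rho|_m&\le t^{-\gamma}\Lambda^j&\quad\Longrightarrow\quad&&|\nabla B_1(\rho)|_m&\le Ct^{-\gamma}\Lambda^j\quad\ (\gamma\ge0).\label{Bc}
\end{alignat}

\section{Cauchy problem at infinity for the linear equation}

Let $V$ be a real measurable function satisfying \eqref{Vbound} for all $t\ge1$, and let
\[
\cL=i\partial_t+(2t^2)^{-1}\Delta+t^{-1}V .
\]
We denote by $X=X^\mu_T$ the Banach space of measurable functions $f:[T,\infty)\to H^k$ such that
\[
\|f\|_X=\operatorname*{ess\,sup}_{t\ge T}\,t^\mu\|f(t)\|_{k,t}<\infty .
\]

\begin{proposition}\label{lin}
Let $\mu>k$ and $f\in X$. The equation $\cL q+t^{-1}f=0$ has a unique solution $q=Gf$ in $\cC([T,\infty),H^k)$ which tends to zero in $L^2$ as $t\to\infty$. Moreover $\|Gf\|_X\le C\|f\|_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{comm}, multiplication by $V(t)$ is bounded in $L^2$ and in $H^k$, locally uniformly in $t$. The Dyson series therefore defines a propagator $P(t,t_0)$ for $\cL$ in both spaces. It is unitary in $L^2$ because $V$ is real, and this gives uniqueness.

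Let $g(t)=P(t,t_0)g_0$ with $\|g_0\|_{k,t_0}=1$ and $t\le t_0$, so that $\|g(t)\|_2\le1$. We have $\cL\nabla g=-t^{-1}(\nabla V)g$ and $\cL\omega^kg=-t^{-1}[\omega^k,V]g$. Duhamel's formula and Lemma~\ref{comm} give, in this order,
\begin{align*}
\|\nabla g(t)\|_2&\le t_0+C\int_t^{t_0}dt'\le Ct_0,\\
\|\omega^kg(t)\|_2&\le t_0^k+C\int_t^{t_0}dt'\,t'^{\,k-1}(1+t_0/t')\le Ct_0^k .
\end{align*}
Thus $\|P(t,t_0)g_0\|_{k,t}\le C(t_0/t)^k\|g_0\|_{k,t_0}$. Since $\mu>k$, the integral
\[
(Gf)(t)=-i\int_t^\infty dt'\,t'^{-1}P(t,t')f(t')
\]
converges in $H^k$. It solves the equation and satisfies $\|Gf(t)\|_{k,t}\le Ct^{-\mu}\|f\|_X$.
\end{proof}

\section{Cauchy problem at infinity for the nonlinear equation}

Let $k<\mu<2$. In this section $v_a\in\cC([1,\infty),H^2)$ is any function such that
\begin{gather}
\|v_a\|_2+\|v_a\|_\infty\le C,\qquad|v_a|_2\le Ct^{1/8},\label{H1}\\
V\equiv B_0+B_1(|v_a|^2)\ \text{ satisfies \eqref{Vbound}},\label{H2}\\
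R\equiv t\cL v_a\in X^\mu_1,\label{H3}
\end{gather}
where $\cL$ is formed with that $V$. No constant is assumed to be small. By \eqref{H1}, $[v_a]_t\le C$.

For $v=v_a+q$, equation \eqref{v} reads
\[
\cL q+t^{-1}\bigl\{R+\bigl(2B_1(v_a,q)+B_1(q,q)\bigr)(v_a+q)\bigr\}=0 .
\]
The terms in braces will be seen to lie in $X$ when $q\in X$. By Proposition~\ref{lin} the equation is then equivalent to
\begin{equation}\label{fix}
q=GR+Kq+N(q),
\end{equation}
where $K$ is real linear and
\[
Kq=2G\bigl(B_1(v_a,q)v_a\bigr),\qquad N(q)=G\bigl(2B_1(v_a,q)q+B_1(q,q)(v_a+q)\bigr).
\]

\begin{lemma}\label{easy}
For $q,q'$ in the unit ball of $X$,
\begin{align}
\|B_1(v_a,q)\|_2+\|\nabla B_1(v_a,q)\|_{k,t}&\le Ct^{-\mu},\label{e1}\\
\|B_1(q,q')\|_{k+1/2,t}&\le Ct^{1/2-2\mu}.\label{e2}
\end{align}
The operator $K$ is bounded in $X$, uniformly in $T$. On the ball of radius $a$ of $X$, the map $N$ is Lipschitz with constant $C(a+a^2)T^{1-\mu}$.
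\end{lemma}

\begin{proof}
The Sobolev and H\"older inequalities give $\|\omega^{-1}(fg)\|_2\le C\|f\|_3\|g\|_2$, and also $\|q'\|_3\le Ct^{1/2}\|q'\|_{k,t}$. Together with Lemma~\ref{mult} and \eqref{prod}, they yield
\begin{alignat*}{2}
\|\omega^{-1}(\bar v_aq)\|_2&\le Ct^{-\mu},&\qquad\|\bar v_aq\|_{k,t}&\le Ct^{-\mu},\\
\|\omega^{-1}(\bar qq')\|_2&\le Ct^{1/2-2\mu},&\qquad\|\bar qq'\|_{k-1/2,t}&\le Ct^{3/2-2\mu}.
\end{alignat*}
Now \eqref{e1} and \eqref{e2} follow from \eqref{Ba}, \eqref{Bb} and \eqref{equiv}.

By \eqref{e1}, $\|B_1(v_a,q)v_a\|_{k,t}\le Ct^{-\mu}$, so that $K$ is bounded. Also by \eqref{e1}, $[B_1(v_a,q)]_t\le Ct^{1/2-\mu}$. For $q,q',q''$ in the unit ball, Lemma~\ref{mult} and \eqref{prod} therefore give
\[
\|B_1(v_a,q)q'\|_{k,t}+\|B_1(q,q')v_a\|_{k,t}\le Ct^{1/2-2\mu},\qquad
\|B_1(q,q')q''\|_{k,t}\le Ct^{2-3\mu}.
\]
Since $\mu>1$, both bounds are at most $CT^{1-\mu}t^{-\mu}$. Thus $N$ is the sum of a bilinear and a trilinear map of norms at most $CT^{1-\mu}$.
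\end{proof}

The following lemma is the main step of the paper.

\begin{lemma}\label{key}
The norm of $K^2$ in $X$ is at most $CT^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\|q\|_X\le1$, $p=Kq$ and $\rho=\re\bar v_ap$. Then $\|p\|_X\le C$, and
\[
\cL p=-t^{-1}b\,v_a,\qquad\cL v_a=t^{-1}R,
\]
where $b=2B_1(v_a,q)$ is real. Hence
\[
\partial_t(\bar v_ap)=i(2t^2)^{-1}\bigl\{\Delta(\bar v_ap)-2\nabla\cdot(p\nabla\bar v_a)\bigr\}+it^{-1}b|v_a|^2+it^{-1}\bar Rp .
\]
This computation is legitimate because $v_a$ and $p$ are continuous in $H^1$, with time derivatives locally bounded in $H^{-1}$. The term containing $b$ is purely imaginary and does not contribute to $\partial_t\rho$. We take the real part and then the Fourier transform. The Schwarz inequality, \eqref{H1} and \eqref{H3} give
\[
|\partial_tF\rho(t,\xi)|\le C\bigl(t^{-2}\langle\xi\rangle^2|v_a|_1+t^{-1}\|R\|_2\bigr)\|p\|_2\le C\langle\xi\rangle^2t^{-15/8-\mu}.
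\]
Since $\|\rho\|_1\to0$ as $t\to\infty$, it follows that $|F\rho(t,\xi)|\le C\langle\xi\rangle^2t^{-7/8-\mu}$. We use this bound for $|\xi|\le t^{1/4}$, and the bound $\|\rho\|_2\le Ct^{-\mu}$ for $|\xi|>t^{1/4}$. This gives
\[
\|\omega^{-1}\rho\|_2\le Ct^{5/8}\,t^{-7/8-\mu}+Ct^{-1/4}\,t^{-\mu}\le Ct^{-1/4-\mu}.
\]
By \eqref{equiv}, \eqref{Ba} and \eqref{e1},
\[
\|B_1(\rho)\|_{k,t}\le C\bigl(\|B_1(\rho)\|_2+t^{-1}\|\nabla B_1(v_a,p)\|_{k,t}\bigr)\le Ct^{-1/4-\mu}.
\]
As $K^2q=2G(B_1(\rho)v_a)$, Lemma~\ref{mult} and Proposition~\ref{lin} complete the proof.
\end{proof}

\begin{proposition}\label{nonlin}
Assume \eqref{H1}--\eqref{H3}. For every sufficiently large $T$, equation \eqref{v} has a solution $v\in\cC([T,\infty),H^k)$ such that
\[
\|v(t)-v_a(t)\|_{k,t}\le Ct^{-\mu}.
\]
It is the only solution in $\cC([T,\infty),H^k)$ such that $v-v_a\in X^{\mu'}_T$ for some $\mu'>k$.
\end{proposition}

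\begin{proof}
By Lemmas~\ref{easy} and \ref{key}, $(1-K)^{-1}=(1+K)(1-K^2)^{-1}$ exists and is bounded uniformly for large $T$. Thus \eqref{fix} is equivalent to
\[
q=\Gamma(q)\equiv(1-K)^{-1}\bigl(GR+N(q)\bigr).
\]
Here $\|\Gamma(0)\|_X\le a$ with $a$ independent of $T$. On any fixed ball, the Lipschitz constant of $\Gamma$ tends to zero as $T\to\infty$. For large $T$, therefore, $\Gamma$ is a contraction of the ball of radius $2a$ into itself. This proves existence.

Let $v'$ be another solution as in the statement. We may assume that $\mu'\le\mu$, so that all of the above applies with $\mu'$ in place of $\mu$. The restrictions of $v-v_a$ and $v'-v_a$ to $[T',\infty)$ are fixed points of $\Gamma$ in a ball of $X^{\mu'}_{T'}$ whose radius is independent of $T'$. Hence $d=v-v'$ vanishes for $t\ge T'$ if $T'$ is large. On $[T,T']$ we have
\[
\cL d=-t^{-1}\bigl\{B_1(|v|^2-|v_a|^2)d+B_1(d,v+v')v'\bigr\}.
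\]
Let $y(t)=\sup_{t'\ge t}|d(t')|_k$, and let constants now depend on $T'$ and $v'$. The first potential is bounded in $H^{k+1/2}$, by \eqref{e1} and \eqref{e2}. The second is at most $Cy(t)$ in $H^{k+1/2}$, by \eqref{prod} and by \eqref{Bint}, where only $\nu\le T'/T$ contributes. Duhamel's formula and \eqref{prod} give $y(t)\le C\int_t^{T'}y(t')\,dt'$, so that $y=0$.
\end{proof}

\section{Choice of $v_a$ and remainder estimate}

We now verify \eqref{H1}--\eqref{H3} for the asymptotic form of I. Let $w_+\in H^n$ and
\begin{equation}\label{P1}
k<\lambda_0<2,\qquad0<\beta<1,\qquad n\ge k+2,\qquad n\ge2\lambda_0,\qquad\beta(n+1)\ge\lambda_0 .
\end{equation}
Let $B_0\in\cC([1,\infty),H^k)$ be real and satisfy \eqref{Vbound} and
\begin{equation}\label{joint}
\|(\partial^{\alpha_1}B_0)(\partial^{\alpha_2}w_+)\|_2\le Ct^{-\lambda_0+|\alpha_1|+|\alpha_2|/2}\qquad(|\alpha_1|\le2,\ |\alpha_2|\le2).
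\end{equation}
These products are defined as distributions and obey the Leibniz rule, since the first factor is in $H^{-1}$ and the second in $H^1$.

Write $B_1=B_L+B_S$, where $B_L$ is the part of $B_1$ with frequencies $|\xi|\le t^\beta$. Let $Q(s,w)=s\cdot\nabla w+\frac12(\nabla\cdot s)w$ and $s_j=\nabla\varphi_j$, and define successively
\begin{equation}\label{prof}
\begin{aligned}
w_0&=U(-1/t)w_+,\qquad\qquad\varphi_0=-\int_1^tdt'\,t'^{-1}B_L(w_0,w_0),\\
w_1&=-\int_t^\infty dt'\,t'^{-2}U(1/t'-1/t)Q(s_0,w_0),\\
\varphi_1&=\int_t^\infty dt'\,\bigl\{2t'^{-1}B_L(w_0,w_1)-(2t'^2)^{-1}|s_0|^2\bigr\},
\end{aligned}
\end{equation}
the integrands being taken at time $t'$. We set
\[
W=w_0+w_1,\qquad\phi=\varphi_0+\varphi_1,\qquad S=\nabla\phi,\qquad v_a=e^{-i\phi}W .
\]
These are the functions of (I.7.5), (I.7.7), (I.8.1) and (I.8.2). The error made by $\phi$ in the Hamilton-Jacobi equation is
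\begin{equation}\label{E}
\begin{aligned}
E&\equiv\partial_t\phi-(2t^2)^{-1}|S|^2+t^{-1}B_L(W,W)\\
&=t^{-1}B_L(w_1,w_1)-(2t^2)^{-1}s_1\cdot(2s_0+s_1).
\end{aligned}
\end{equation}
For $m>3/2$, \eqref{prod} shows that $H^m$ is an algebra and that $|Q(s,w)|_{m-1}\le C|s|_m|w|_m$. Using this and \eqref{Bc} in \eqref{prof} and \eqref{E}, we obtain one after the other
\begin{equation}\label{sizes}
\begin{gathered}
|w_0|_n\le C,\qquad|s_0|_n\le C\Lambda,\qquad|w_1|_{n-1}\le C\Lambda t^{-1},\\
|s_1|_{n-1}\le C\Lambda^2t^{-1},\qquad|\nabla E|_{n-2}\le C\Lambda^3t^{-3}.
\end{gathered}
\end{equation}
In particular $[W]_t\le C|W|_2\le C$. Also $\|\nabla^2e^{\pm i\phi}\|_2\le\|\nabla S\|_2+\|S\|_4^2\le C\Lambda^2$, so that
\begin{equation}\label{phase}
[e^{\pm i\phi}]_t\le C,\qquad[e^{\pm i\phi}]_1\le C\Lambda^2 .
\end{equation}

Only one term of the remainder requires \eqref{joint}.

\begin{lemma}\label{B0W}
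$\|B_0W\|_{k,t}\le Ct^{-\lambda_0}$.
\end{lemma}

\begin{proof}
Write $W=w_++f+h$, where
\[
f=-i(2t)^{-1}\Delta w_++Q(z,w_+),\qquad z=-\int_t^\infty dt'\,t'^{-2}s_0(t').
\]
By \eqref{sizes}, $|z|_n\le C\Lambda t^{-1}$. Since $n\ge k+2$, we also have $|f|_k+|h|_k\le C\Lambda t^{-1}$.

The Leibniz rule and \eqref{joint} give $\|B_0w_+\|_{2,t}\le Ct^{-\lambda_0}$.

We next treat $h$. The inequality $|e^{iy}-1-iy|\le2|y|^{\lambda_0}$ and the condition $n\ge2\lambda_0$ give
\[
\|w_0-w_++i(2t)^{-1}\Delta w_+\|_2\le Ct^{-\lambda_0}.
\]
In the integral defining $w_1$, replace $U(1/t'-1/t)$ by $1$ and then $w_0$ by $w_+$. Since $|Q(s_0,w_0)|_2\le C\Lambda$ and $|w_0-w_+|_1\le Ct^{-1}$, we find $\|w_1-Q(z,w_+)\|_2\le C\Lambda t^{-2}$. Thus $\|h\|_2\le Ct^{-\lambda_0}$, and by Lemma~\ref{comm}
\[
\|B_0h\|_{k,t}\le C\bigl(\|h\|_2+t^{-k}|h|_k\bigr)\le Ct^{-\lambda_0}.
\]

Finally, \eqref{joint} and $\|z\|_\infty+\|\nabla z\|_\infty\le C\Lambda t^{-1}$ imply that $\|f\partial^\alpha B_0\|_2\le Ct^{|\alpha|-\lambda_0}$ for $|\alpha|\le2$. By \eqref{equiv} and Lemma~\ref{comm},
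\begin{align*}
\|B_0f\|_{k,t}&\le C\bigl(\|B_0f\|_2+t^{-1}\|f\nabla B_0\|_{1,t}+t^{-1}\|B_0\nabla f\|_{k-1,t}\bigr)\\
&\le C\sum_{|\alpha|\le2}t^{-|\alpha|}\|f\partial^\alpha B_0\|_2+Ct^{-1}|f|_k\le Ct^{-\lambda_0}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{approx}
The function $v_a=e^{-i\phi}W$ satisfies \eqref{H1}--\eqref{H3} with $\mu=\lambda_0$.
\end{proposition}

\begin{proof}
Condition \eqref{H1} follows from \eqref{sizes}, \eqref{phase} and Lemma~\ref{mult}. By \eqref{Bc}, $\nabla B_1(|W|^2)$ is bounded in $H^{k+1}$. Hence $B_1(|W|^2)$ and $\omega^kB_1(|W|^2)$ are bounded in $L^\infty$, which gives \eqref{H2}.

For any $w$ and any real $\varphi$ we have, with $\cL_0=i\partial_t+(2t^2)^{-1}\Delta$,
\begin{equation}\label{conj}
e^{i\varphi}\cL_0(e^{-i\varphi}w)=\cL_0w-it^{-2}Q(\nabla\varphi,w)+\bigl(\partial_t\varphi-(2t^2)^{-1}|\nabla\varphi|^2\bigr)w .
\end{equation}
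By \eqref{prof}, $\cL_0W=it^{-2}Q(s_0,w_0)$. Therefore
\[
e^{i\phi}R=-it^{-1}\bigl(Q(S,w_1)+Q(s_1,w_0)\bigr)+tEW+B_S(W,W)W+B_0W .
\]
By \eqref{sizes} and Lemma~\ref{mult}, the terms containing $Q$ or $E$ are $O(\Lambda^3t^{-2})$ in $H^k$. The last term is covered by Lemma~\ref{B0W}. For the remaining one, the frequency cut-off and \eqref{Bc} give
\begin{align*}
\|B_S(W,W)\|_2&\le t^{-\beta(n+1)}\|\omega^{n+1}B_1(w_0,w_0)\|_2+t^{-\beta n}\|\omega^nB_1(w_1,2w_0+w_1)\|_2\\
&\le Ct^{-\beta(n+1)}+C\Lambda t^{-\beta n-1}\le Ct^{-\lambda_0}.
\end{align*}
Since $\|\nabla^2B_S(W,W)\|_2\le C$ and $\lambda_0<2$, we get $\|B_S(W,W)\|_{2,t}\le Ct^{-\lambda_0}$. Multiplication by $W$ and by $e^{-i\phi}$ preserves these bounds, by Lemma~\ref{mult}. This proves \eqref{H3}.
\end{proof}

\section{Recovery of the amplitude and the phase}

Propositions~\ref{nonlin} and \ref{approx} provide the solution $v=v_a+q$, with $q\in X^{\lambda_0}_T$. The theorem of I also states that $v=e^{-i\varphi}w$, where $(w,\varphi)$ solves the auxiliary system
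\begin{equation}\label{aux}
\left\{\begin{aligned}
\partial_tw&=i(2t^2)^{-1}\Delta w+t^{-2}Q(\nabla\varphi,w)+it^{-1}\bigl(B_0+B_S(|w|^2)\bigr)w,\\
\partial_t\varphi&=(2t^2)^{-1}|\nabla\varphi|^2-t^{-1}B_L(|w|^2).
\end{aligned}\right.
\end{equation}
This section serves only to obtain that statement. Since $|w|=|v|$ is already known, the second equation has a given source. Once it is solved, the first one follows from \eqref{v} and \eqref{conj}. We assume in addition that
\begin{equation}\label{P2}
\ell>3/2,\qquad\lambda_0>\beta(\ell+1),\qquad\beta(\ell+3-n)<1 .
\end{equation}

We use the standard theory of the linear transport equation \cite[Theorems 3.14 and 3.19]{BCD}. Let $m>5/2$, let $a\in L^\infty([0,\tau_0],H^m)$ be a real vector field and let $f\in L^1([0,\tau_0],H^m)$. Then the problem $\partial_\tau\sigma=a\cdot\nabla\sigma+f$, $\sigma(0)=0$ has a unique solution in $\cC([0,\tau_0],H^m)$, and
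\begin{equation}\label{transp}
|\sigma(\tau)|_j\le\exp\Bigl(C\int_0^\tau|a|_m\Bigr)\int_0^\tau|f|_j\qquad(j=0,\,m).
\end{equation}
For $j=0$ this is the elementary $L^2$ estimate, which needs only $f\in L^1([0,\tau_0],L^2)$.

\begin{proposition}\label{HJ}
For $T$ large enough there exists a real $\psi\in\cC([T,\infty),\dot H^1)$, with $\sigma\equiv\nabla\psi\in\cC([T,\infty),H^{\ell+1})$, such that $\varphi=\phi+\psi$ and $w=e^{i\varphi}v$ solve \eqref{aux}. Furthermore
\begin{gather}
\|\omega^j\sigma\|_2\le Ct^{-\lambda_0+\beta j}\qquad(0\le j\le\ell+1),\label{sig}\\
\psi=\int_t^\infty dt'\,\bigl\{t'^{-1}B_L(|w|^2-|W|^2)+E-(2t'^2)^{-1}\sigma\cdot(\sigma+2S)\bigr\}.\label{psi}
\end{gather}
\end{proposition}

\begin{proof}
Let $m=\ell+1$. By \eqref{E}, the equation to be solved for $\sigma$ is
\begin{equation}\label{sigeq}
\partial_t\sigma=t^{-2}\bigl((S+\sigma)\cdot\nabla\sigma+\sigma\cdot\nabla S\bigr)+Z,\qquad
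Z=-t^{-1}\nabla B_L(|v|^2-|W|^2)-\nabla E .
\end{equation}

We first estimate $S$ and $Z$. Let $\theta=\beta\max(\ell+3-n,0)$, so that $\theta<1$ and $\theta\le\beta\ell$. The integrands defining $\varphi_0$ and $\varphi_1$ have frequencies $|\xi|\le2t'^\beta$. Passing from $H^{n-1}$ to $H^{m+1}$ in the derivation of \eqref{sizes} therefore costs a factor $Ct'^\theta$. With the help of \eqref{tame} for the last term of \eqref{E}, we obtain
\[
|s_0|_{m+1}\le C\Lambda t^\theta,\qquad|s_1|_{m+1}\le C\Lambda^2t^{\theta-1},\qquad|\nabla E|_m\le C\Lambda^3t^{\theta-3}.
\]
By \eqref{P2}, $\beta+1/2<2\lambda_0/5+\lambda_0/2<\lambda_0$. Hence \eqref{e1} and \eqref{e2} give
\[
\|\nabla B_L(|v|^2-|W|^2)\|_2\le2\|\nabla B_1(v_a,q)\|_2+t^\beta\|B_1(q,q)\|_2\le Ct^{-\lambda_0}.
\]
Each further derivative of this term costs $t^\beta$. Altogether
\[
|Z|_j\le Ct^{-1-\lambda_0+\beta j}\quad(j=0,\,m),\qquad
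\eta(T)\equiv\int_T^\infty dt\,t^{-2}(1+|S|_{m+1})\to0\quad(T\to\infty).
\]

For $\sigma$ in the unit ball of $L^\infty([T,\infty),H^m)$, let $\sigma'$ be the solution of
\[
\partial_t\sigma'=t^{-2}\bigl((S+\sigma)\cdot\nabla\sigma'+\sigma\cdot\nabla S\bigr)+Z,\qquad\sigma'(\infty)=0 .
\]
It is provided by the quoted result in the variable $\tau=t^{-\varepsilon}$, with $0<\varepsilon<1-\theta$. For large $T$, \eqref{transp} gives
\begin{equation}\label{iter}
|\sigma'(t)|_j\le C\eta(T)\sup_{t'\ge t}|\sigma(t')|_j+Ct^{-\lambda_0+\beta j}\qquad(j=0,\,m),
\end{equation}
so that the ball is mapped into itself. The difference of two images $\sigma_1'$, $\sigma_2'$ solves a transport equation with source $t^{-2}(\sigma_1-\sigma_2)\cdot\nabla(S+\sigma_2')$. By \eqref{transp} with $j=0$, the map is Lipschitz with constant $C\eta(T)$ for the norm of $L^\infty([T,\infty),L^2)$, for which the ball is complete. Its fixed point solves \eqref{sigeq}. It satisfies \eqref{sig}, by \eqref{iter} and interpolation.

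The field $s=S+\sigma$ satisfies $\partial_ts=t^{-2}s\cdot\nabla s-t^{-1}\nabla B_L(|v|^2)$. Hence $\zeta=\operatorname{curl}s=\operatorname{curl}\sigma$ obeys
\[
\bigl|\partial_t\|\zeta\|_2\bigr|\le Ct^{-2}\|\nabla s\|_\infty\|\zeta\|_2 .
\]
The coefficient is integrable and $\zeta$ vanishes at infinity, so that $\zeta=0$. Thus $\sigma=\nabla\psi$ with $\psi\in\dot H^1$. Integrating \eqref{sigeq} yields \eqref{psi}, which is the second equation of \eqref{aux} in integral form.
\end{proof}

\begin{lemma}\label{compare}
Let $\psi$ be any real function with values in $\dot H^1$ whose gradient satisfies \eqref{sig}, and let $w=e^{i(\phi+\psi)}v$. For $\mu\le\lambda_0$, one has $w-W\in X^\mu_T$ if and only if $v-v_a\in X^\mu_T$.
\end{lemma}

\begin{proof}
We have $w-W=e^{i\psi}e^{i\phi}(v-v_a)+(e^{i\psi}-1)W$. By \eqref{sig}, $[e^{\pm i\psi}]_1\le C$. The last term is therefore bounded in $H^2$, and its $L^2$ norm is at most $\|\psi\|_6\|W\|_3\le Ct^{-\lambda_0}$. By \eqref{equiv} it belongs to $X^{\lambda_0}_T$. The claim now follows from \eqref{phase} and Lemma~\ref{mult}.
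\end{proof}

\section{Wave operators and asymptotic estimates}

We now return to $(u,A)$. Let $J=x+it\nabla$, so that $|J|^mMD=MD\omega^m$. Let $\mathcal X^k(I)$ be the space of functions $u=MDv$ with $v\in\cC(I,H^k)$. We set $\bar k=k$ if $k>3/2$ and $\bar k=2k-3/2$ if $k<3/2$. If $k=3/2$, $\bar k$ is any number in $[0,3/2)$.

\begin{proposition}\label{main}
Let $k>1$, $\ell>3/2$ and
\begin{gather*}
0<\beta<1,\qquad\lambda>0,\qquad\lambda+k\le\lambda_0<2,\qquad\lambda_0>\beta(\ell+1),\\
k_+\ge k+2,\qquad k_+\ge2\lambda_0,\qquad\beta(k_++1)\ge\lambda_0,\qquad\beta(\ell+3-k_+)<1 .
\end{gather*}
Let $w_+=Fu_+\in H^{k_+}$ and $(A_+,\dot A_+)\in H^k\oplus H^{k-1}$. Assume that for all $t\ge1$
\begin{alignat}{2}
\|\omega^mA_0\|_\infty&\le b_0\,t^{-1}&\qquad&(m=0,\,k),\label{hypA}\\
\|(\partial^{\alpha_1}A_0)\,D_0\partial^{\alpha_2}w_+\|_2&\le b_1\,t^{-\lambda_0+(1+|\alpha_2|)/2}&\qquad&(|\alpha_1|\le2,\ |\alpha_2|\le2).\label{hypJ}
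\end{alignat}
Let $W$, $\phi$ and $S$ be defined as in Section 6. Then there exist $T$ and $C$, depending only on the exponents and on $|w_+|_{k_+}$, $b_0$, $b_1$, such that the following holds on $I=[T,\infty)$.

\smallskip\noindent
(1) The system \eqref{S} \eqref{A} has a solution with $u\in\mathcal X^k(I)$, $A\in\cC(I,\dot H^1)$ and $\nabla A,\partial_tA\in\cC(I,H^{k-1})$, such that
\begin{align}
\|u-MDe^{-i\phi}W\|_2&\le Ct^{-\lambda_0},\label{r1}\\
\bigl\||J|^k\bigl(e^{iD_0\phi}u-MDW\bigr)\bigr\|_2&\le Ct^{-\lambda}.\label{r2}
\end{align}
No other solution with $u\in\mathcal X^k(I)$ satisfies such estimates, whatever the constant.

\smallskip\noindent
(2) Let $A_2=A-A_0-A_1(|DW|^2)$. Then $A_2\in\cC(I,H^k)$ and
\begin{align}
\|u-MDe^{-i\phi}W\|_r&\le Ct^{-\lambda_0}\qquad\text{whenever }H^k\subset L^r,\label{r3}\\
\|A_2\|_2&\le Ct^{1/2-\lambda_0},\label{r4}\\
|\nabla A_2|_{\bar k}&\le C\bigl(t^{-1/2-\lambda_0}+t^{1-2\lambda_0}\bigr).\label{r5}
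\end{align}

\smallskip\noindent
(3) One has $u=MDe^{-i\varphi}w$, where $(w,\varphi)$ solves \eqref{aux} and $\varphi=\phi+\psi$ with $\psi$ given by \eqref{psi}. With $s=\nabla\varphi$, one has $(w,\nabla s)\in\cC(I,H^k\oplus H^\ell)$ and
\begin{equation}\label{r6}
\begin{gathered}
\|w-W\|_2\le Ct^{-\lambda_0},\qquad\|\omega^k(w-W)\|_2\le Ct^{-\lambda},\\
\|\omega^m(s-S)\|_2\le Ct^{-\lambda_0+\beta m}\qquad(0\le m\le\ell+1).
\end{gathered}
\end{equation}
No other solution with $u\in\mathcal X^k(I)$ has such a representation.
\end{proposition}

The modified wave operator is the map $\Omega:(u_+,A_+,\dot A_+)\mapsto(u,A)$.

\begin{proof}
In terms of $B_0$, the assumptions \eqref{hypA} and \eqref{hypJ} are \eqref{Vbound} and \eqref{joint}. Propositions~\ref{nonlin} and \ref{approx}, with $n=k_+$, yield a solution $v=v_a+q$ of \eqref{v} such that $\|q\|_{k,t}\le Ct^{-\lambda_0}$. We set $u=MDv$ and define $A$ by \eqref{A}.

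\emph{Part (1).} The left-hand sides of \eqref{r1} and \eqref{r2} are $\|q\|_2$ and $\|\omega^k(e^{i\phi}q)\|_2$. By \eqref{phase} and Lemma~\ref{mult}, the latter is at most $Ct^{k-\lambda_0}\le Ct^{-\lambda}$. Conversely, \eqref{r1} and \eqref{r2} imply that $v-v_a\in X^{k+\lambda}_T$, so that uniqueness follows from Proposition~\ref{nonlin}.

Let $\rho=|v|^2-|W|^2=2\re\bar v_aq+|q|^2$. By Lemma~\ref{mult} and \eqref{prod},
\begin{equation}\label{rho}
\|\rho\|_{\bar k,t}\le C\bigl(t^{-\lambda_0}+t^{3/2-2\lambda_0}\bigr).
\end{equation}
Taking $\bar k\ge k-1$, we see that the norm of $|u|^2$ in $H^{k-1}$, which equals $t^{-3/2}\||v|^2\|_{k-1,t}$, is integrable in time. The regularity of $A$ then follows from \eqref{A}.

\emph{Part (2).} The left-hand side of \eqref{r3} is $\|Dq\|_r\le C|Dq|_k=C\|q\|_{k,t}$. Next, $A_2=t^{-1}D_0B_1(\rho)$, so that
\[
\|A_2\|_2=t^{1/2}\|B_1(\rho)\|_2,\qquad|\nabla A_2|_{\bar k}=t^{-1/2}\|\nabla B_1(\rho)\|_{\bar k,t}.
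\]
Hence \eqref{r4} follows from \eqref{e1} and \eqref{e2}, and \eqref{r5} from \eqref{rho} and \eqref{Bb}. Continuity in time follows by dominated convergence in \eqref{B1}.

\emph{Part (3).} The representation and \eqref{r6} are given by Proposition~\ref{HJ} and Lemma~\ref{compare} with $\mu=\lambda_0$. Any solution with such a representation satisfies $v-v_a\in X^{k+\lambda}_T$, by the same lemma, and Proposition~\ref{nonlin} applies again.
\end{proof}

\begin{remark}
The hypotheses of Proposition 8.1 of I imply ours. They require in addition that $k\le\ell$, $\beta<2/3$ and $\lambda+k<\lambda_0$, and they include further $L^r$ bounds on $A_0$. The estimates (I.8.12)--(I.8.14) are \eqref{r6}, while (I.8.15), (I.8.16) and (I.8.19) are \eqref{r1}, \eqref{r2} and \eqref{r4}. The estimate \eqref{r3} improves (I.8.17), where the sign of $\phi$ is misprinted.

The remaining estimates follow from \eqref{r5} and $\lambda+k\le\lambda_0$. If $k>3/2$, its right-hand side is $O(t^{-1/2-\lambda_0})$, which gives (I.8.20) and (I.8.21). If $k<3/2$, its left-hand side controls $\nabla A_2$ and $\omega^{2k-1/2}A_2$ in $L^2$, which gives (I.8.22) and (I.8.23). For $k=3/2$ there is no loss in the decay.
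\end{remark}

\begin{remark}\label{notL2}
In I it is stated that $A\in\cC(I,H^k)$. This holds for $A-A_1(|DW|^2)$, by Part (2). It fails for $A$ itself whenever $u_+\ne0$, because $A_1$ has a Coulomb tail.

Indeed, $\omega^{-1}\sin((\nu-1)\omega)$ is the convolution with a positive measure of mass $\nu-1$ carried by the sphere of radius $\nu-1$. Since $|v|^2\to|w_+|^2$ in $L^1$, there are $c,a>0$ such that $|v(\nu t)|^2$ has mass at least $c$ in the ball $|x|\le a$ for all $\nu\ge\nu_0$. By \eqref{B1},
\[
\int_{|x|\le(a+1)y}dx\,B_1(|v|^2)\ge c\int_{\nu_0}^yd\nu\,(\nu-1).
\]
This grows as $y^2$, whereas a function in $L^2$ would give $O(y^{3/2})$. Since $A_0(t)\in L^2$, it follows that $A(t)\notin L^2$. All the other regularity asserted in I is contained in Proposition~\ref{main}.
\end{remark}

\end{document}
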